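\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Invariance of pseudotropical curve counts]{A planar proof of the invariance\\ of pseudotropical curve counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\FG}{\mathfrak{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Lanzat and Polyak showed that the number of rational pseudotropical curves through generic points, counted with weights obeying the Jacobi relation, is independent of the points. We prove this by a short computation with rays and polygons in the plane. As a function of one of the points, the count is the scalar square of a piecewise constant function $W$ with values in a Lie algebra. The jumps of $W$ are commutators with $W$, so its square has no jumps. We also reprove the homological form of the theorem and the recursive formula, which needs an extra symmetry factor when parallel vectors occur.
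\end{abstract}

\maketitle

\section{Introduction and main definitions}

\subsection{Motivation}
The number of plane tropical curves through generic points changes as the points move, but a suitably weighted number does not. This was proved combinatorially for Mikhalkin's weights by Gathmann and Markwig \cite{GM1} (see also \cite{GKM}), and for the refined weights of Block and G\"ottsche \cite{BG} by Itenberg and Mikhalkin \cite{IM}. Lanzat and Polyak found a general statement in genus zero. The slopes may be arbitrary real vectors, and one may use any weight that obeys the antisymmetry and Jacobi relations and vanishes on degenerate curves. This is \cite[Theorem 5.10]{LP}, read together with \cite[Theorem 5.2 and Lemma 5.4]{LP}.

These proofs, like recent ones for related counts such as \cite{GHZ}, examine the codimension one faces of a moduli space of curves and the cells adjacent to them. In \cite{LP} one orients the cells, computes the determinant of the evaluation map, compares the orientations induced on two kinds of faces, and passes to the homology of a compactification.

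The proof given here has none of these steps. Fix all the points but one, and let $P$ be their formal sum. The pieces of curves through them give a sum $A$ of rays and a sum $W$ of polygons, with coefficients in a Lie algebra. The count, as a function of the last point, is $\frac12\langle W,W\rangle$, and
$$
\partial A=\tfrac12[A,A]+PW,\qquad \partial W=[W,A],\qquad
\partial\langle W,W\rangle=2\langle[W,W],A\rangle=0.
$$
The first equation says where the rays begin. The second follows from it by the Jacobi identity, and the third is the theorem.

The ingredients come from the theory of scattering diagrams. For integral slopes, $A$ and $W$ correspond to Gross's tropical disks of Maslov index $0$ and $2$, and the second equation corresponds to his wall-crossing formula \cite[Theorem 4.12]{G}. We also borrow his nilpotent variables $u_j$. Mandel \cite{M} uses iterated Lie brackets as multiplicities, and relates the degree zero terms of products of theta functions to counts of curves that do not depend on the base point. The closest work is that of Chan and Ma \cite{CM} and of Leung, Ma and Young \cite{LMY}. They solve a Maurer--Cartan equation by Kuranishi's sum over trees, and recover the disks and their wall-crossing by an asymptotic analysis of differential forms. Our induction is Kuranishi's. What we add is that it works exactly for finite sums of rays and polygons, with any real slopes and any weight as above, and that this alone proves the invariance.

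\subsection{Structure of the paper}
Subsection \ref{subsec: definitions} defines the count, and Section \ref{sec: chains} fixes the conventions for chains in the plane. The main result, Theorem \ref{thm: main}, is proved in Section \ref{sec: invariance}. The last two sections are complements and are not needed for it. Section \ref{sec: degree} proves the statement in the homological wording of \cite{LP}, and Section \ref{sec: recursion} derives the recursive formula. No result of \cite{LP}, or of the other papers cited, is used in the proofs.

\subsection{Definition of the weighted count}
\label{subsec: definitions}
Fix $n\ge2$ and a collection $\Delta=(\xi_1,\dots,\xi_n)$ of non-zero vectors in $\RR^2$ with zero sum. Write $\xi_I=\sum_{i\in I}\xi_i$, $\alpha\times\beta=\det(\alpha,\beta)$ and $\RR_+=(0,\infty)$.

Consider a trivalent tree with $n$ legs (half-infinite edges) labelled $1,\dots,n$; for $n=2$ this is a line. The \emph{slope vector} of a directed edge is $\xi_I$, where $I$ is the set of legs towards which it points. The three slope vectors leaving a vertex sum to zero. The tree is \emph{degenerate} if at some vertex they do not span $\RR^2$.

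\begin{defn}
A \emph{type} $\mu$ is such a tree with $n-1$ additional bivalent vertices $z_1,\dots,z_{n-1}$, called \emph{marks}, placed so that each component of their complement contains exactly one leg. A \emph{curve} of type $\mu$ consists of lengths $l_e>0$ of the bounded edges and a continuous map $h$ from the tree to $\RR^2$ whose velocity along every edge is the slope vector.
\end{defn}

These are the rigid types of codimension zero of \cite{LP}, where marks are drawn as contracted legs. The lengths and the position of one vertex identify the curves of type $\mu$ with the cone $\cM(\mu)=\RR_+^{2n-4}\times\RR^2$. On it the map $\ev=(h(z_1),\dots,h(z_{n-1}))$ is linear.

Let $K_\mu\subset(\RR^2)^{n-1}$ be the image of this map, and let $\cD$ be the union of the topological boundaries of all $K_\mu$. It is a closed set of measure zero, contained in the set excluded in \cite{LP}. For $\bp=(p_1,\dots,p_{n-1})\notin\cD$, the number $N(\mu,\bp)$ of curves of type $\mu$ through $\bp$ is $1$ if $\bp\in K_\mu$ and $0$ otherwise. Indeed, in the first case $K_\mu$ has interior, so $\ev$ is invertible.

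A tree is \emph{Lie-oriented} if the edges at each trivalent vertex are cyclically ordered. A non-degenerate tree has the \emph{blackboard orientation}, in which the slope vectors leaving a vertex are ordered as $(\alpha,\beta,\gamma)$ with $\alpha\times\beta>0$. Rooted Lie-oriented trees are the same as bracket monomials: $[a,b]$ joins $a$ and $b$ at a new vertex with the cyclic order $(a,b,\text{root})$. We write $(a,b)$ for the tree obtained by gluing the root edges of $a$ and $b$ into one edge.

\begin{defn}
\label{def: weight}
A \emph{weight system} is a complex function $Z$ on Lie-oriented trees with legs $1,\dots,n$ that vanishes on degenerate trees, changes sign when one cyclic order is reversed, and satisfies the Jacobi (IHX) relation
$$Z([[a,b],c],d)+Z([[b,c],a],d)+Z([[c,a],b],d)=0.$$
Let $Z_\mu$ be its value on the tree underlying $\mu$ with the blackboard orientation, and $Z_\mu=0$ if that tree is degenerate. The \emph{weighted count} is
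$$N_{\Delta,Z}(\bp)=\sum_\mu Z_\mu\, N(\mu,\bp),\qquad \bp\notin\cD.$$
\end{defn}

By its definition, $N_{\Delta,Z}$ is locally constant and symmetric in the points.

\begin{ex}
\label{ex: quantum}
Put $[x]_\hbar=\sin(\pi\hbar x/2)/\sin(\pi\hbar/2)$ for $\hbar\in\CC\smallsetminus2\ZZ$, and $[x]_0=x$. Let $Z_\hbar$ be the product over all vertices of $[\alpha\times\beta]_\hbar$, where $(\alpha,\beta,\gamma)$ are the slope vectors leaving the vertex, in their cyclic order. This is a weight system, since the Jacobi relation reduces to the trigonometric identity
$$[x]_\hbar[y-z]_\hbar+[y]_\hbar[z-x]_\hbar+[z]_\hbar[x-y]_\hbar=0.$$
It gives the Lie-weighted count of \cite[Corollary 6.4]{LP}. For integral $\Delta$ this is the Block--G\"ottsche count of rational curves with labelled legs.
\end{ex}

\section{Chains in the plane}
\label{sec: chains}

\subsection{Boundaries and products}
A \emph{$0$-chain} is a finite linear combination of points. A \emph{$1$-chain} is a finite linear combination of oriented intervals (segments or rays), up to subdivision, where reversing an orientation changes the sign. A \emph{$2$-chain} is a finite linear combination of indicator functions of convex, possibly unbounded, polygons, up to sets of measure zero.

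The boundary $\partial$ of an interval is its end minus its start, with points at infinity omitted. The boundary of a polygon is the sum of its sides, oriented so that the polygon is on the left. Thus $\partial f$ records the jumps of a $2$-chain $f$, and $\partial f=0$ only if $f$ is constant.

Call two or three figures (points, intervals or polygons) \emph{transverse} if no corner of one lies on a side or a corner of another, and sides of different figures meet only in simple crossings, two at a time. Here an interval is its own side, its ends are its corners, and a point is its own corner.

Chains made of transverse figures can be multiplied. For a $2$-chain $f$ and any chain $c$, the product $f\cdot c=c\cdot f$ is $c$ with its multiplicities multiplied by the function $f$. For intervals $a,b$ with directions $\alpha,\beta$ put
$$a\cdot b=\sign(\alpha\times\beta)\,(a\cap b)=-b\cdot a.$$
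These products depend only on the chains and are associative. For $2$-chains $f,g$ and a $1$-chain $a$ we have
\begin{equation}
\label{eq: Leibniz}
\partial(f\cdot g)=f\cdot\partial g+g\cdot\partial f,\qquad
\partial(f\cdot a)=f\cdot\partial a+a\cdot\partial f.
\end{equation}
The first formula lists the sides of an intersection of two polygons. The second lists the ends of the part of an interval inside a polygon; a crossing has a positive sign in $a\cdot\partial f$ exactly when the interval leaves the polygon.

\subsection{Shadows}
Let $\xi\ne0$. The \emph{shadow} $S_\xi q$ of a point $q$ is the ray $q-\RR_+\xi$, oriented by $\xi$. The shadow $S_\xi a$ of an interval $a$ whose direction $\alpha$ is not parallel to $\xi$ is the polygon $a-\RR_+\xi$, taken with the coefficient $\sign(\xi\times\alpha)$. The sides of this polygon are $a$ and the shadows of the ends of $a$. Hence
\begin{equation}
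\label{eq: shadow}
\partial S_\xi q=q,\qquad \partial S_\xi a=a-S_\xi\,\partial a.
\end{equation}

\section{Invariance of the weighted count}
\label{sec: invariance}
In this section we fix a weight system $Z$ and points $p_1,\dots,p_{n-2}$, and let the last point move.

\subsection{The Lie algebra}
Let $R=\CC[u_1,\dots,u_{n-2}]/(u_1^2,\dots,u_{n-2}^2)$. Let $\FG$ be the Lie algebra over $R$ with generators $X_1,\dots,X_n$ and the following relations: two bracket monomials with index sets $I$ and $J$ commute if $I\cap J\ne\varnothing$ or $\xi_I\times\xi_J=0$. It is graded by non-empty index sets, $\FG=\bigoplus_I\FG_I$. If $\xi_I=0$, then $|I|\ge2$ and the relations give $\FG_I=0$.

For monomials $a,b$ put $\langle a,b\rangle=Z(a,b)$ if together they contain each index exactly once, and $\langle a,b\rangle=0$ otherwise. By the three conditions of Definition \ref{def: weight}, this descends to a symmetric $R$-bilinear form on $\FG$. It satisfies
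$$\langle a,[b,c]\rangle=\langle[a,b],c\rangle,$$
because the two sides refer to the same Lie-oriented tree.

\subsection{Branches}
Cut a non-degenerate type at a point of an edge, and regard a part not containing $z_{n-1}$ as a tree $T$ rooted at the cut. We call $T$ a \emph{branch}. It is \emph{free} if its root can be joined to infinity without passing a mark, and \emph{fixed} otherwise. A free branch has one mark fewer than legs, and a fixed branch has as many marks as legs.

Let $\xi_T\neq0$ be the sum of $\xi_i$ over the legs of $T$. Let $c_T\subset\RR^2$ be the set of possible positions of the root when $T$ is drawn with its slope vectors, with positive lengths, and with each of its marks $z_j$ at $p_j$. Let $X_T\in\FG$ be the bracket monomial of $T$ with the blackboard orientation, multiplied by $u_j$ for each mark $z_j$ of $T$.

Looking at the vertex nearest to the root, we see that each branch arises in exactly one of three ways.
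\begin{itemize}
\item[(a)] $T$ is the leg $i$. Then $T$ is free, $X_T=X_i$ and $c_T=\RR^2$.
\item[(b)] $T$ is a free branch $U$ continued beyond a new mark $z_j$. Then $T$ is fixed, and
$$X_T=u_jX_U,\qquad c_T=(c_U\cap\{p_j\})-\RR_+\xi_T.$$
\item[(c)] $T$ is the join of a branch $U$ and a fixed branch $V$, which have no legs or marks in common and satisfy $\xi_U\times\xi_V\ne0$. The pair is unordered if $U$ is also fixed. Then $T$ is of the same kind as $U$, and
$$X_T=\sign(\xi_U\times\xi_V)\,[X_U,X_V],\qquad c_T=(c_U\cap c_V)-\RR_+\xi_T.$$
\end{itemize}
Conversely, these operations always produce branches. By induction, a non-empty $c_T$ is an open convex polygon if $T$ is free, and an open ray parallel to $\xi_T$ if $T$ is fixed. We orient this ray by $\xi_T$.

\begin{lem}
\label{lem: transverse}
For almost all $(p_1,\dots,p_{n-2})$, any two or three of the figures $c_T$ and $p_j$ that involve pairwise disjoint sets of marks are transverse.
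\end{lem}

\begin{proof}
A figure with no marks is the whole plane. For any other figure, adding a vector $y$ to all the points it involves translates it by $y$ and does not move the other figures. Its transversality to another figure, or to a transverse pair, fails only for $y$ on finitely many lines. Now apply Fubini's theorem.
\end{proof}

We take the points as in the lemma and form the finite sums
$$P=\sum_j u_j\,p_j,\qquad A=\sum_{T\text{ fixed}}X_T\,c_T,\qquad W=\sum_{T\text{ free}}X_T\,c_T.$$
Extend the bracket and the form to chains with coefficients in $\FG$ by
$$[Xc,Yc']=[X,Y]\,c\cdot c',\qquad\langle Xc,Yc'\rangle=\langle X,Y\rangle\,c\cdot c'.$$
Terms with a repeated mark are dropped, since $u_j^2=0$, so only transverse figures are ever multiplied. Let $S$ act as $S_{\xi_I}$ on chains with coefficients in $\FG_I$. The signs in (c) are those of the intersection product and of the shadow, so rules (a)--(c) read
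\begin{equation}
\label{eq: recursion for chains}
A=S\bigl(\tfrac12[A,A]+PW\bigr),\qquad W=X_1+\dots+X_n+S[W,A].
\end{equation}

Cutting at $z_{n-1}$ identifies non-degenerate types $\mu$ with unordered pairs $\{U,V\}$ of free branches having complementary legs and marks. For such a pair, $\langle X_U,X_V\rangle=u_1\cdots u_{n-2}Z_\mu$, and there is a curve of type $\mu$ through $(p_1,\dots,p_{n-2},x)$ if and only if $x\in c_U\cap c_V$. For all other pairs of free branches $\langle X_U,X_V\rangle=0$. Therefore, outside $\cD$,
\begin{equation}
\label{eq: square}
\langle W,W\rangle(x)=2\,u_1\cdots u_{n-2}\,N_{\Delta,Z}(p_1,\dots,p_{n-2},x).
\end{equation}

\subsection{Jumps of $W$}

\begin{prop}
\label{prop: jumps}
$\partial W=[W,A]$.
\end{prop}

\begin{proof}
By \eqref{eq: shadow} and \eqref{eq: recursion for chains} we have $\partial A=\frac12[A,A]+PW$. We compare the $\FG_I$-components of $\partial W$ and $[W,A]$ by induction on $|I|$. The $\FG_I$-component of a bracket involves only components of its arguments with smaller index sets. So in this component \eqref{eq: Leibniz} and the induction hypothesis give
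\begin{align*}
\partial[W,A]&=[W,\partial A]-[A,\partial W]\\
&=P[W,W]+\tfrac12[W,[A,A]]-[A,[W,A]].
\end{align*}
Here $[W,W]=0$, since $W$ is a function with values in a Lie algebra. The other two terms cancel. Indeed, for a free branch $T$ and a pair of fixed branches $U,V$, the total coefficient of $c_T\cdot c_U\cdot c_V=-c_T\cdot c_V\cdot c_U$ is
$$[X_T,[X_U,X_V]]-[X_U,[X_T,X_V]]+[X_V,[X_T,X_U]],$$
which vanishes by the Jacobi identity. Hence $\partial[W,A]=0$ in the component $\FG_I$.

An interval $c_U\cdot c_V$ of $[W,A]$ has a non-zero coefficient only if $\xi_U\times\xi_V\ne0$, and then it is not parallel to $\xi_I=\xi_U+\xi_V$. So \eqref{eq: shadow} applies, and in this component
\[\partial W=\partial S[W,A]=[W,A]-S\,\partial[W,A]=[W,A].\qedhere\]
\end{proof}

\begin{thm}
\label{thm: main}
For every $\Delta$ and every weight system $Z$, the number $N_{\Delta,Z}(\bp)$ is the same for all $\bp\notin\cD$.
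\end{thm}

\begin{proof}
By \eqref{eq: Leibniz} and Proposition \ref{prop: jumps},
$$\partial\langle W,W\rangle=2\langle W,[W,A]\rangle=2\langle[W,W],A\rangle=0,$$
so $\langle W,W\rangle$ is constant. By \eqref{eq: square}, outside a set of measure zero $N_{\Delta,Z}$ does not depend on the last point. By symmetry the same holds for each point. Replacing the points one at a time, we get $N_{\Delta,Z}(\bp)=N_{\Delta,Z}(\bp')$ for almost all pairs $\bp,\bp'$. As $N_{\Delta,Z}$ is locally constant, this holds for all $\bp,\bp'\notin\cD$.
\end{proof}

\begin{ex}
Let $\Delta=((-1,0),(0,-1),(1,1))$ and $p_1=0$. Then $A=u_1\sum_iX_ia_i$, where $a_i$ is the ray $-\RR_+\xi_i$ oriented towards the origin. The two free branches with legs $1,2$ give the two halves of the positive quadrant, each with the coefficient $u_1[X_1,X_2]$. So the $\FG_{\{1,2\}}$-component of $\partial W$ is $u_1[X_1,X_2](a_2-a_1)$, as in Proposition \ref{prop: jumps}. The six sectors of this kind tile the plane, and there is one tropical line through two generic points.
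\end{ex}

\section{Cycles and the degree of the evaluation map}
\label{sec: degree}
In \cite{LP} a weight system is encoded by a top-dimensional cycle on a moduli space, and the count is identified with a degree. To avoid relying on that encoding, we prove the statement for cycles directly. Here the route is that of \cite{LP}, except that the determinant (cf.\ \cite[Proposition 3.8]{GM2} and \cite[Proposition 4.13]{LP}) is found more quickly, by contracting two edges at a time.

\subsection{Orientations}
Let $\mu$ be non-degenerate. Direct each edge towards the leg in its component of the complement of the marks. Then no edge enters a mark, and two bounded edges enter each trivalent vertex $v$. Order these two so that the slope vectors $\alpha_v,\beta_v$ leaving $v$ along them satisfy $\alpha_v\times\beta_v>0$, and let $l_v,l'_v$ be their lengths. The \emph{blackboard orientation} of $\cM(\mu)$ is given by the pairs of coordinates $(l_v,l'_v)$ and the position of one vertex. It does not depend on the order of the pairs or on the choice of the vertex.

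\begin{lem}
\label{lem: det}
In these coordinates $\det(\ev)=\prod_v(-\alpha_v\times\beta_v)$. In particular, its sign is $(-1)^n$.
\end{lem}

\begin{proof}
Discard the legs. We prove the formula for any finite directed tree, with arbitrary slope vectors, in which every vertex is a source or has two incoming edges; the map $\ev$ records the positions of the sources. For a single vertex $\ev$ is the identity. Otherwise, as there are no directed cycles, some vertex $v$ has both incoming edges starting at sources $z,z'$. Replace the component $h(z)$ of $\ev$ by
$$h(z)-h(z')=l_v\alpha_v-l'_v\beta_v.$$
The matrix becomes block triangular. One block has determinant $-\alpha_v\times\beta_v$. The other is obtained by setting $l_v=l'_v=0$, so it is the map $\ev$ of the tree in which $z,v,z'$ are merged into one source. Apply induction.
\end{proof}

\subsection{The degree}
Glue the closures of the cones $\cM(\mu)$ by contracting edges of length zero, and add one point at infinity. This gives a cell complex with top cells $\widehat{\cM}(\mu)$. Extend $\ev$ to a map $\widehat{\ev}$ into the sphere $\mathbb S^{2n-2}=(\RR^2)^{n-1}\cup\{\infty\}$ by $\infty\mapsto\infty$. By Lemma \ref{lem: det}, $\ev$ is proper on each non-degenerate closed cone, so $\widehat{\ev}$ is continuous on the union of the corresponding cells.

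\begin{thm}
Let $Z=\sum_\mu Z_\mu\widehat{\cM}(\mu)$ be a rational or complex cycle supported on non-degenerate cells, taken with the blackboard orientation. Define $\deg_Z(\ev)$ by $\widehat{\ev}_*[Z]=\deg_Z(\ev)\,[\mathbb S^{2n-2}]$. Then
$$\sum_\mu Z_\mu\,N(\mu,\bp)=(-1)^n\deg_Z(\ev)\qquad\text{for all }\bp\notin\cD.$$
\end{thm}

\begin{proof}
By Lemma \ref{lem: det}, $\widehat{\ev}_*Z=(-1)^n\sum_\mu Z_\mu\overline{K}_\mu$, where the closures are taken in the sphere and carry its orientation. This is a top-dimensional cycle in the sphere, so its multiplicity at every $\bp\notin\cD$ equals $\deg_Z(\ev)$.
\end{proof}

\section{Recursive formula}
\label{sec: recursion}
In this section $N(\Delta)$ denotes the count with the weights $Z_\hbar$ of Example \ref{ex: quantum}; it equals $1$ for $n=2$. Following the idea of \cite[Section 7]{LP}, we compute it by placing the last point far from the others.

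\subsection{Admissible partitions}
For $\xi_I\ne0$ let $N(I)$ be the count for the collection consisting of $\xi_i$, $i\in I$, and $-\xi_I$. Fix a vector $\xi_0$ that is not parallel to any non-zero $\xi_I$.

\begin{defn}
Let $\sigma=(\{s\},\{t\},I_1,\dots,I_k)$ be an ordered partition of $\{1,\dots,n\}$ into non-empty sets. Put
$$\eta_j=-\xi_{I_j},\qquad \nu_j=-\xi_s+\eta_1+\dots+\eta_j,\qquad w_j(\sigma)=[\eta_j\times\nu_{j-1}]_\hbar.$$
We call $\sigma$ \emph{admissible} if $\xi_s\times\xi_t>0$, the vectors $\xi_0,\eta_1,\dots,\eta_k$ lie in the open cone $Q=\RR_+\xi_s+\RR_+\xi_t$, and $\eta_j\times\eta_{j+1}\ge0$ for $j<k$. Divide the $\eta_j$ into classes of parallel vectors, and let $r(\sigma)$ be the product of the factorials of the sizes of these classes.
\end{defn}

\subsection{The recursion}

\begin{thm}
\label{thm: recursion}
For $n\ge3$,
$$N(\Delta)=\sum_{\sigma\ \mathrm{admissible}}\frac1{r(\sigma)}\,
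\frac{(n-2)!}{|I_1|!\cdots|I_k|!}\ \prod_{j=1}^k w_j(\sigma)\,N(I_j).$$
\end{thm}

\begin{proof}
A small change of $\xi_0$ does not affect the right-hand side, so we may take $(p_1,\dots,p_{n-2},\xi_0)$ generic. We count the non-degenerate curves through $(\eps p_1,\dots,\eps p_{n-2},\xi_0)$ for small $\eps>0$. By rules (a) and (c), such a curve is a path $L$ from a leg $s$ through $z_{n-1}$ to a leg $t$, with fixed branches $T_1,\dots,T_k$ attached in this order. Their sets of legs $I_j$ define a partition $\sigma$. The slope vectors of $L$ are $\nu_0=-\xi_s,\nu_1,\dots,\nu_k=\xi_t$. Its $j$-th vertex $y_j$ lies on the ray $c_{T_j}=\eps q_j+\RR_+\eta_j$, where $q_j$ does not depend on $\eps$.

\emph{Only admissible partitions occur.} There are finitely many types, so we need only consider one that occurs for arbitrarily small $\eps$. Since $\ev$ is invertible on it, we may pass to the limit $\eps=0$, where the lengths are non-negative and $y_j$ is a non-negative multiple of $\eta_j$. The product $y\times\nu$ of position and slope is then constant along $L$, and it is non-zero at $y=\xi_0$. Direct $L$ so that it is positive.

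The argument of $y$ now increases from that of $\xi_s$ to that of $\xi_t$, strictly on both legs. The slope turns clockwise at each vertex, because $\eta_j\times\nu_{j-1}>0$. The angle from $y$ to $\nu$ stays in $(0,\pi)$ and goes from $\pi$ to $0$. So the argument of $y$ increases by less than $\pi$ in total, and $\sigma$ is admissible.

\emph{One order of the branches occurs.} Conversely, take an admissible $\sigma$ and fixed branches $T_j$ with legs $I_j$, disjoint marks and non-empty rays. In the basis $\xi_s,\xi_t$ the vectors $\eta_j$ have positive coordinates and sum to $(1,1)$. Hence each $\nu_j$ is non-zero, with first coordinate $\le0$ and second coordinate $\ge0$, and $y\times\nu_j>0$ for all $y\in Q$.

At $\eps=0$ we can therefore draw $L$, in a unique way, by starting from $\xi_0$ and going to the successive rays in both directions. Its edges have positive length, except that those between parallel rays have length zero. For small $\eps>0$ the vertices, being crossings of non-parallel lines, move little. Parallel rays now lie on distinct lines by Lemma \ref{lem: transverse}, and an edge between two of them has positive length exactly when the second is to the left of the first. Thus exactly one of the $r(\sigma)$ admissible orders of the branches $T_j$ gives a curve.

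\emph{Weights.} The vertices on $L$ contribute $\prod_jw_j(\sigma)$, which is the same for all these orders. Extending the root edge to a leg identifies the choices of $T_j$, for given legs and marks, with the non-degenerate curves counted by $N(I_j)$. By Theorem \ref{thm: main} their weights sum to $N(I_j)$, whichever $|I_j|$ marks are used. The multinomial coefficient counts the ways to distribute the marks.
\end{proof}

\begin{rem}
Theorem \ref{thm: recursion} is \cite[Theorem 7.3]{LP} with the factor $1/r(\sigma)$ added. (The weak inequalities used there admit more partitions, but for these $w_1=0$ or $w_k=0$.) The factor equals $1$ for generic $\Delta$, but it cannot be omitted in general. Take $\Delta=((-2,0),(0,-2),(1,1),(1,1))$. For $\xi_0=(1,2)$ the partitions $(\{3\},\{1\},\{2,4\})$ and $(\{4\},\{1\},\{2,3\})$ give $N(\Delta)=2[2]_\hbar^2$. For $\xi_0=(-2,-1)$ the contributing partitions are $(\{1\},\{2\},\{3\},\{4\})$ and $(\{1\},\{2\},\{4\},\{3\})$, and without the factor $1/2$ they would give $4[2]_\hbar^2$.
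\end{rem}

\end{document}
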